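# Nonlinear equivalence of the generalized Kramers and Smoluchowski equations. Application to polytropes, fermions and chemotaxis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the generalized mean field Kramers and Smoluchowski equations far from equilibrium. The entropy belongs to a class containing the Boltzmann, Tsallis ($q>1$) and Fermi-Dirac entropies, and the potentials are semiconvex. For every weak solution obeying the $H$-theorem, we prove the strong friction limit with the optimal error $O(1/\xi)$ in Wasserstein distance. The constant is explicit, vacuum and unprepared data are allowed, and the estimate is uniform in time for convex potentials. We then show that the Kramers equation relaxes exponentially, at any friction, if and only if the Smoluchowski equation does, and we bound each rate in terms of the other. This gives exponential relaxation of the polytropic Kramers equation without the a priori bounds required so far. The error $O(1/\xi)$ is also obtained for the Keller-Segel interaction in two and three dimensions, and for the damped Euler equations.

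## 1 Introduction

Kramers (1940) [1] explained why a strongly damped Brownian particle obeys the Smoluchowski equation. Fokker-Planck equations with density dependent coefficients were later proposed by Kaniadakis & Quarati (1994) [2] and Plastino & Plastino (1995) [3]. Chavanis (2007) [4] studied them for a general entropy and a mean field potential, and related the generalized Kramers (GK) and generalized Smoluchowski (GS) equations in two ways. He derived the second from the first by a formal expansion at large friction $\xi$, and he showed that their steady states are linearly stable under the same condition.

The first relation has been proved in special cases. Choi & Tse (2022) [5] gave error estimates for linear diffusion, and Dolbeault *et al.* (2007) [6] treated a BGK model by compactness. For the Tsallis entropy without force, Bouin, Dolbeault & Mellet (2026) [7] constructed solutions and proved the limit without a rate. They also obtained a rate in relative entropy on the torus, on finite time intervals, for prepared data and a limit whose enthalpy has bounded second derivatives. Lattanzio & Tzavaras (2013) [8] treated the damped Euler equations with a smooth limit free of vacuum.

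Less is known about the nonlinear form of the second relation. For the Tsallis entropy in a harmonic potential, Brigati, Carlier & Dolbeault (2026) [9] proved convergence to equilibrium without a rate. On the torus, Carrillo, Koo & Song (2026) [10] pointed out that convergence was an open problem. They obtained exponential decay under a priori pointwise bounds on the density (from above and below), the kinetic energy and the entropy.

Our method descends from Carrillo, Choi & Tse (2019) [11], who differentiated the Wasserstein distance twice along damped Euler flows. Lu (2026) [12] used such a computation to find the sharp order of the entropy decay rate of the ordinary Kramers equation in a convex potential. Monmarché (2026) [13] extended it to displacement convex mean field energies. Li & Lu (2026) [14] gave a kinetic evolution variational inequality, and decay for semiconvex potentials with a compatible Talagrand inequality. For the Boltzmann entropy, inequalities like Eq. (13) below should be credited to these works.

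Our purpose is to make both relations of [4] nonlinear and quantitative for a general entropy. Sec. 2 fixes the setting. In Sec. 3, we control the pressure tensor by the free energy and deduce a second order differential inequality. In Sec. 4, we prove the strong friction limit by doubling the time variable, a device due to Kruzhkov [15]. In Sec. 5, we prove the equivalence of the two relaxations. There the minimization step of Jordan, Kinderlehrer & Otto [16] plays the role that a resolvent plays in the linear theory of Dolbeault, Mouhot & Schmeiser [17]. Sec. 6 contains examples and shows that the estimates have the optimal order. The Appendices complete the proofs.

## 2 Generalized Kramers and Smoluchowski equations

### 2.1 The model

The position $x$ lies in $\mathbb R^d$ or in the unit torus $\mathbb T^d$, and the total mass is one. The GK equation with constant friction is

$$\partial_tf+v\cdot\nabla f-\nabla\Phi\cdot\nabla_vf=\xi\,\nabla_v\cdot J,\qquad J=\nabla_v\Pi(f)+fv, \tag{1}$$

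where $\Pi(f)=T[fC'(f)-C(f)]$, $\Phi=\Phi_{ext}+u*\rho$ and $\rho=\int f\,dv$. We make two assumptions.

**(A)** For some $\eta_0\le+\infty$, the function $C$ is continuous on $[0,\eta_0)$ and of class $C^2$ on $(0,\eta_0)$, with $C(0)=0$, $C''>0$ and $C'(\eta_0^-)=+\infty$. The ratio $\Pi(f)/f$, which is proportional to the diffusion coefficient, is nondecreasing. If $\eta_0$ is finite, we set $C(\eta_0)=C(\eta_0^-)$ and $C=+\infty$ beyond $\eta_0$.

**(B)** The functions $\Phi_{ext}+\Lambda_1|x|^2/2$ and $u+\Lambda_2|x|^2/2$ are finite and convex on $\mathbb R^d$, with $\Lambda_1,\Lambda_2\ge0$. The potential $u$ is even and grows at most quadratically. We set $\Lambda=\Lambda_1+\Lambda_2$.

The monotonicity in (A) holds whenever $fC''(f)$ is nondecreasing. This covers the Boltzmann, Tsallis ($q>1$) and Fermi-Dirac entropies, and the mixed entropy $C''=qf^{q-2}/(1-f/\eta_0)$ of [4] for $q\ge1$. Assumption (B) covers smooth periodic potentials, double wells and the one-dimensional Keller-Segel kernel. The letters $c,c'$ denote positive constants that may change from line to line.

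### 2.2 Local equilibrium and equation of state

By (A), $C(f)/f$ is a convex increasing function of $\ln f$, so $C(f)\ge cf\ln f-c'f$. Hence $Q(\mu)=\sup_f[\mu f-TC(f)]$ is bounded by an exponential. For a velocity distribution, define

$$e[f]=\int\Big(\frac{v^2}{2}f+TC(f)\Big)dv,\qquad U(\rho)=\min\Big\{e[f]:\int f\,dv=\rho\Big\}.$$

By Fenchel's inequality, the minimum is reached at the local equilibrium $f_\rho=Q'(\mu-v^2/2)$, where $\mu=U'(\rho)$. The pressure is

$$p(\rho)=\frac1d\int v^2f_\rho\,dv=\int Q(\mu-v^2/2)\,dv=\rho U'-U,\qquad \frac{dp}{d\mu}=\rho .$$

Where $Q>0$, we have $(\ln Q)'=f/\Pi(f)$ with $f=Q'(\mu)$. Thus $Q$ is log-concave and nondecreasing, and $Q(\mu-v^2/2)$ is log-concave in $(\mu,v)$. Marginals of log-concave functions are log-concave (Prékopa [18]), so $p$ is log-concave in $\mu$. In other words, *the kinetic temperature $\Theta(\rho)=p(\rho)/\rho$ is nondecreasing.* Consequently the function

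$$H(\theta)=e^{\theta}U(\rho e^{-\theta}),\qquad H'(\theta)=-\rho\,\Theta(\rho e^{-\theta}), \tag{2}$$

is convex for each $\rho>0$.

### 2.3 Free energy and H-theorem

Let $\mathcal U[\rho]=\int U(\rho)\,dx$ and $\mathcal V[\rho]=\int\rho\,(\Phi_{ext}+\frac12u*\rho)\,dx$. The two free energies and their difference are

$$F[f]=\int e[f]\,dx+\mathcal V[\rho],\qquad F[\rho]=\mathcal U[\rho]+\mathcal V[\rho],\qquad K=F[f]-F[\rho].$$

We write $\rho b=\int vf\,dv$, $S=\int v\otimes v\,f\,dv$ and $P=S-\rho\,b\otimes b$. A translation in velocity gives $K\ge\frac12\int\rho b^2dx$.

A *weak solution* is a weakly continuous curve $f_t$ of probability densities, with $F[f_0]$ finite, that solves Eq. (1) in distributions and has the following properties.

- Locally in time, $(x^2+v^2)f$ and $C(f)$ are bounded in $L^1$, and $\Pi(f)$, $\nabla_v\Pi(f)$ and $(1+|x|)\rho\nabla\Phi$ are integrable.
- The $H$-theorem $F[f_t]+\xi\int_{t'}^t\!\iint |J|^2/f\le F[f_{t'}]$ holds for $t'=0$, for almost every $t'>0$, and for all $t\ge t'$.

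For the Tsallis entropy with $\Phi=0$ and bounded data, such solutions are provided by the existence and uniqueness theorem of [7]. We do not address existence in the other cases.

Integrating Eq. (1) against $1$ and $v$ gives

$$\partial_t\rho+\nabla\cdot(\rho b)=0,\qquad \partial_t(\rho b)+\nabla\cdot S=-\rho\nabla\Phi-\xi\rho b. \tag{3}$$

Appendix A recalls why $\iint|J|^2/f\ge2K$. Therefore

$$\frac{d}{dt}F[f_t]\le-2\xi K. \tag{4}$$

### 2.4 The generalized Smoluchowski equation as a gradient flow

Let $W$ be the quadratic Wasserstein distance between densities of finite second moment, and let $w=W^2/2$. The continuity equation implies ([19], Theorem 8.3.1)

$$W(\rho_{t'},\rho_t)\le\int_{t'}^t\sqrt{2K}. \tag{5}$$

In the slow time $s=t/\xi$, the GS equation and its dissipation are

$$\partial_s\sigma=\nabla\cdot\big(\nabla p(\sigma)+\sigma\nabla\Phi[\sigma]\big),\qquad I[\sigma]=\int\frac{|\nabla p(\sigma)+\sigma\nabla\Phi[\sigma]|^2}{\sigma}\,dx. \tag{6}$$

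By Eq. (2) and (B), the lower semicontinuous functional $F[\rho]$ is $(-\Lambda)$-convex along Wasserstein geodesics. By the solution of Eq. (6) we mean the gradient flow of $F$, whose squared slope is $I$. This flow exists and is unique (see [19], Chap. 11, and [20] for the torus). We use three standard properties [19, 21]:

$$\frac{d}{ds}w(\rho,\sigma_s)\le F[\rho]-F[\sigma_s]+\Lambda w(\rho,\sigma_s)\quad\text{for every fixed }\rho, \tag{7}$$

$$-\frac{d}{ds}F[\sigma_s]=I[\sigma_s]=|\dot\sigma_s|^2,\qquad e^{-2\Lambda s}I[\sigma_s]\ \text{is nonincreasing}, \tag{8}$$

$$F[\sigma]-F[\rho]\le\sqrt{I[\sigma]}\;W(\rho,\sigma)+\Lambda w(\rho,\sigma). \tag{9}$$

Here $|\dot\sigma_s|$ is the speed measured with $W$.

Let $\mathcal B$ be either the set of all densities of finite free energy, or a path component of a sublevel set $\{F\le F_0\}$. The second choice describes the basin of a possibly metastable state, and we then take $F[f_0]\le F_0$ and $\rho_0\in\mathcal B$. Both evolutions remain in $\mathcal B$. We assume that $F_*=\inf_{\mathcal B}F$ is finite, and set

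$$\mathcal E(t)=F[f_t]-F_*,\qquad \mathcal E_0=\mathcal E(0).$$

Then $0\le K\le\mathcal E_0$ and $2\xi\int_0^\infty K\,dt\le\mathcal E_0$.

## 3 A damped oscillator inequality

### 3.1 The pressure tensor out of equilibrium

The formal derivation of [4] replaces $P$ by its value $p(\rho)\mathbb 1$ at local equilibrium. We use instead an inequality valid for any $f$.

Fix a point where $\rho>0$. Let $A$ be a symmetric positive definite matrix and $\theta=\ln\det A$. The distribution $g(z)=f(b+A^{-1/2}z)$ has mass $\rho e^{\theta/2}$, and

$$e[g]=e^{\theta/2}\Big[\tfrac12\operatorname{tr}(AP)+T\int C(f)\,dv\Big].$$

Since $e[g]\ge U(\rho e^{\theta/2})$, the bracket is at least $H(-\theta/2)$. We subtract twice this inequality from the identity $2e[f]=\rho b^2+\operatorname{tr}P+2T\int C(f)\,dv$ and obtain

$$\rho b^2+\operatorname{tr}[(\mathbb 1-A)P]\le2\big(e[f]-U(\rho)\big)+H(\theta)-H(0)-R(\rho,\theta), \tag{10}$$

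where $R=H(\theta)+2H(-\theta/2)-3H(0)$. The convexity of $H$ gives $R\ge0$.

### 3.2 Distance to a fixed density

Fix a density $\sigma$ of finite free energy and let $w(t)=w(\rho_t,\sigma)$. We give the computation for smooth fields and compactly supported $\sigma$. Appendix C justifies it for weak solutions.

Let $Y$ be the optimal map from $\rho_{t_0}$ to $\sigma$. It is the gradient of a convex function, so its derivative is a nonnegative matrix-valued measure. Let $A$ be the absolutely continuous part of this measure. By McCann's theorem [22] (see [23] for the torus),

$$\det A=\frac{\rho}{\sigma(Y)},\qquad \mathcal U[\sigma]=\int H(\ln\det A)\,dx .$$

Let $X_t$ be the flow of $b$ with $X_{t_0}(x)=x$. By Eq. (3), its acceleration $a$ satisfies $\rho(a+\xi b)=-\nabla\cdot P-\rho\nabla\Phi$. The function $\hat w(t)=\frac12\int|X_t-Y|^2\rho_{t_0}dx$ lies above $w$ and touches it at $t_0$. At that time,

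$$\begin{aligned}\hat w''+\xi\hat w'&=\int\rho b^2-\int(x-Y)\cdot(\nabla\cdot P+\rho\nabla\Phi)\\&\le\int\big\{\rho b^2+\operatorname{tr}[(\mathbb 1-A)P]\big\}-\int\rho\nabla\Phi\cdot(x-Y).\end{aligned} \tag{11}$$

We have integrated by parts and dropped the singular part of the derivative of $Y$, which is allowed because $P\ge0$.

Let $R_0(\rho)\ge0$ be any lower semicontinuous function such that $R_0(\rho)\le R(\rho,\theta)$ whenever $\theta\ge\ln(\rho/\|\sigma\|_\infty)$. Equation (10) and Appendix B yield

$$w''+\xi w'\le\mathcal U[\sigma]-\mathcal U[\rho]+2K-\int\rho\nabla\Phi\cdot(x-Y)-\int R_0(\rho). \tag{12}$$

We take $R_0=0$ except in Appendix D. The tangent inequalities for the convex functions in (B) give $\int\rho\nabla\Phi\cdot(Y-x)\le\mathcal V[\sigma]-\mathcal V[\rho]+\Lambda w$. Therefore, *for every weak solution and every $\sigma$ of finite free energy, we have in distributions*

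$$w''+\xi w'\le F[\sigma]-F[\rho_t]+\Lambda w+2K. \tag{13}$$

Equations (4), (5) and (13) are the relations obeyed by a damped point mass in a semiconvex potential $F$, with $K$ in the role of the kinetic energy.

## 4 The strong friction limit

### 4.1 Doubling of the time variable

Let $\sigma_s$ solve the GS equation with $\sigma_0=\rho_0$. Inserting a moving $\sigma$ in Eq. (13) would require a bound on its acceleration, which we do not have. We therefore keep two independent times. Put $\varepsilon=1/\xi$, extend $\rho_t$ by $\rho_0$ for $t<0$, and define $w(\tau,s)=w(\rho_{\xi\tau},\sigma_s)$.

Equation (8) gives $W(\rho_0,\sigma_s)^2\le s\mathcal E_0$ and $sI[\sigma_s]\le e^{2\Lambda s}\mathcal E_0$. Hence $w$ is locally Lipschitz for $s>0$, and

$$W(\sigma_s,\sigma_{s_*})\le2e^{\Lambda s_*}\sqrt{\mathcal E_0}\,\frac{s_*-s}{\sqrt{s_*}}\qquad(0\le s\le s_*). \tag{14}$$

For $\tau>0$, we add Eqs. (7) and (13), and the free energies cancel. For $\tau<0$, Eq. (7) gives $\partial_sw\le\mathcal E_0+\Lambda w$. At $\tau=0$, the derivative $\partial_\tau w$, which has locally bounded variation by Eq. (13), may jump. By Eq. (5), the jump is at most $\varepsilon^{-1}\sqrt{2\mathcal E_0}\sqrt{s\mathcal E_0}$. Altogether,

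$$\partial_sw+\partial_\tau w+\varepsilon^2\partial_\tau^2w\le2\Lambda w+2K(\xi\tau)\mathbf 1_{\tau>0}+\mathcal E_0\mathbf 1_{\tau<0}+\varepsilon\mathcal E_0\sqrt{2s}\,\delta(\tau). \tag{15}$$

### 4.2 Error estimate

The adjoint equation is $\partial_sG+\partial_\tau G=\varepsilon^2\partial_\tau^2G$. Fix $s_*>0$. The Green function on $\tau<s_*$, with an absorbing boundary at $s_*$, is

$$G=\Gamma(\tau,s)-e^{s_*/\varepsilon^2}\Gamma(\tau-2s_*,s),\qquad \Gamma(\tau,s)=\frac{e^{-(\tau-s)^2/4\varepsilon^2s}}{\sqrt{4\pi\varepsilon^2s}}.$$

It satisfies $0\le G\le\Gamma$, and

$$\int_0^\infty\Gamma(\tau,s)\,ds=\min(1,e^{\tau/\varepsilon^2}),\qquad\int_0^\infty\sqrt{2s}\,\Gamma(0,s)\,ds=\varepsilon\sqrt{8/\pi}.$$

The outgoing flux $\nu(s)=-\varepsilon^2\partial_\tau G(s_*,s)=(s_*/s)\,\Gamma(s_*,s)$ is the inverse Gaussian probability density with mean $s_*$ and variance $2\varepsilon^2s_*$. Moreover $\int_0^{s_*}\nu\ge1/2$, because

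$$\int_{s_*}^\infty\nu\,ds=\int_{-\infty}^{s_*}G(\tau,s_*)\,d\tau\le\int_{-\infty}^{s_*}\Gamma(\tau,s_*)\,d\tau=\frac12 .$$

We multiply Eq. (15) by $G$ and integrate over $\tau<s_*$. After integration by parts, the left side becomes $\frac{d}{ds}\int wG\,d\tau+\nu(s)\,w(s_*,s)$. Next we multiply by $e^{-2\Lambda s}$ and integrate over $0<s<s_*$. The initial term is $w(0,0)=0$, and the final term is nonnegative. The three source terms contribute at most $\varepsilon^2\mathcal E_0$, $\varepsilon^2\mathcal E_0$ and $\sqrt{8/\pi}\,\varepsilon^2\mathcal E_0$. Thus

$$\int_0^{s_*}e^{-2\Lambda s}\,W(\rho_{\xi s_*},\sigma_s)^2\,\nu(s)\,ds\le8\varepsilon^2\mathcal E_0. \tag{16}$$

Finally, we take the norm in $L^2([0,s_*],\nu\,ds)$ of the inequality $W(\rho_{\xi s_*},\sigma_{s_*})\le W(\rho_{\xi s_*},\sigma_s)+W(\sigma_s,\sigma_{s_*})$. The left side gives at least $W(\rho_{\xi s_*},\sigma_{s_*})/\sqrt2$. By Eqs. (16) and (14), each term on the right gives at most $\sqrt8\,\varepsilon e^{\Lambda s_*}\sqrt{\mathcal E_0}$. We have proved:

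**Result 1.** *Under (A) and (B), every weak solution of the GK equation satisfies, for all $\xi>0$ and $s\ge0$,*

$$W(\rho_{\xi s},\sigma_s)\le\frac{8\,e^{\Lambda s}\sqrt{\mathcal E_0}}{\xi},\qquad\int_0^\infty K(\xi s)\,ds\le\frac{\mathcal E_0}{2\xi^2}, \tag{17}$$

*where $\sigma_s$ is the solution of the GS equation with the same initial density.*

The second bound, which restates Eq. (4), measures how far $f$ is from local equilibrium. The constants depend neither on the entropy nor on the dimension. For convex potentials, $\Lambda=0$ and the error is uniform in time.

## 5 Equivalence between the two relaxations

### 5.1 From the Smoluchowski equation to the Kramers equation

Consider the generalized logarithmic Sobolev inequality

$$I[\sigma]\ge2\kappa\,(F[\sigma]-F_*)\qquad\text{for all }\sigma\in\mathcal B. \tag{18}$$

By Eq. (8), it implies that $F[\sigma_s]-F_*$ decays at least like $e^{-2\kappa s}$. Conversely, if the GS equation halves $F-F_*$ within a time $s_1$ for all data in $\mathcal B$, then Eq. (8) gives Eq. (18) with $4\kappa=e^{-2\Lambda s_1}/s_1$.

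Assume Eq. (18). Without convexity, taking the equilibrium state for $\sigma$ in Eq. (13) is not enough, because $\Lambda w$ may dominate. We optimize over $\sigma$ instead. Set $\alpha=1/(\kappa+\Lambda)$, $\mathcal G=F[\rho_t]-F_*=\mathcal E-K$, and

$$y_\sigma(t)=\alpha\,(F[\sigma]-F_*)+w(\rho_t,\sigma),\qquad y(t)=\inf_{\sigma\in\mathcal B}y_\sigma(t).$$

Since $\Lambda\le1/\alpha$, Eq. (13) shows that all the $y_\sigma$ satisfy the same linear inequality. By Appendix B, so does their infimum:

$$y''+\xi y'-y/\alpha\le2K-\mathcal G. \tag{19}$$

To bound $y$, we choose for $\sigma$ the solution of the GS equation at time $\alpha$, started from $\rho_t$. Equation (8) gives $W(\rho_t,\sigma)^2\le\alpha(F[\rho_t]-F[\sigma])$. Since $\kappa\alpha\le1$,

$$0\le\frac y\alpha\le\frac{1+e^{-2\kappa\alpha}}2\,\mathcal G\le\Big(1-\frac{2\kappa\alpha}5\Big)\mathcal G .$$

Inserting this in Eq. (19), we find

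$$y''+\xi y'\le-\frac{2\kappa\alpha}{5}\,\mathcal E+\frac{12}5K. \tag{20}$$

Each $\sqrt{y_\sigma}$ is a Lipschitz function of $\rho_t$ with constant $1/\sqrt2$, and hence so is $\sqrt y$. Equation (5) then gives $|y'|\le2\sqrt{yK}\le\sqrt\alpha\,\mathcal E$. We introduce

$$L=\mathcal E+\frac{4\xi}{5(1+\alpha\xi^2)}\,(y'+\xi y).$$

With $z=\xi\sqrt\alpha$, the bounds $z/(1+z^2)\le1/2$ and $(z+z^2)/(1+z^2)\le5/4$ show that $\frac35\mathcal E\le L\le2\mathcal E$ almost everywhere. By Eq. (4), the dissipation absorbs the term in $K$ of Eq. (20), since $48/25<2$. Therefore, in distributions,

$$L'\le-\frac4{25}\,\frac{\kappa\xi}{\xi^2+\kappa+\Lambda}\,L .$$

Gronwall's lemma bounds $\mathcal E$ at almost every time, and the $H$-theorem extends the bound to every time. After rounding the constants, we obtain:

**Result 2.** *Under (A), (B) and Eq. (18), every weak solution of the GK equation satisfies, for all $\xi>0$ and $t\ge0$,*

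$$\mathcal E(t)\le4\,\mathcal E_0\exp\Big[-\frac{\kappa\,\xi\,t}{7(\xi^2+\kappa+\Lambda)}\Big]. \tag{21}$$

No relation between $\kappa$ and $\Lambda$ is required. The rate has the form found by Cao, Lu & Wang (2023) [24] for the linear equation in $L^2$.

### 5.2 From the Kramers equation to the Smoluchowski equation

Fix $\xi$ and $t_1$, and let $h=\min(t_1^2,t_1/\xi)$. Take $\sigma\in\mathcal B$ with $I=I[\sigma]$ finite. Suppose that a weak solution starting from the local equilibrium $f_\sigma$ satisfies $\mathcal E(t_1)\le\mathcal E_0/2$.

Let $w=w(\rho_t,\sigma)$ and $D=F[\sigma]-F[\rho_t]$. Since $F[f_0]=F[\sigma]$, we have $K\le D$ and $D(t_1)\ge\mathcal E_0/2$. Equations (13) and (9), together with $\sqrt I\,W\le3hI/2+w/(3h)$, give

$$w''+\xi w'\le3D+\Lambda w\le Z,\qquad Z=\frac92hI+\Big(\frac1h+4\Lambda\Big)w .$$

By Eq. (5), $w(0)=w'(0^+)=0$. Hence, for $t\le t_1$,

$$w(t)\le\int_0^t\frac{1-e^{-\xi(t-t')}}{\xi}\,Z(t')\,dt'\le\frac h{t_1}\int_0^tZ .$$

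Gronwall's lemma gives $Z(t_1)\le\frac92hI\,e^{1+4\Lambda h}$. As $D\le Z/3$, we conclude that $F[\sigma]-F_*\le3h\,e^{1+4\Lambda h}I$.

**Result 3.** *Assume (A) and (B). Suppose that, at one friction $\xi$, every local equilibrium with density in $\mathcal B$ gives rise to a weak solution with $\mathcal E(t_1)\le\mathcal E_0/2$. Then Eq. (18) holds with*

$$\kappa=\frac{e^{-4\Lambda h}}{17h},\qquad h=\min(t_1^2,\,t_1/\xi). \tag{22}$$

Say that an equation relaxes exponentially in $\mathcal B$ if its excess free energy is at most $ce^{-c't}$ times the initial one, with $c,c'$ independent of the solution. Results 2 and 3 combine as follows: *provided that weak solutions exist for these data, the GS equation relaxes exponentially in $\mathcal B$ iff the GK equation does so for one friction, iff it does so for every friction.* This is the nonlinear counterpart of the stability equivalence of [4].

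The bounds also match quantitatively. Let $\Lambda=0$ and let $\kappa$ be the best constant in Eq. (18). For $\xi^2\ge\kappa$, the worst case time needed to halve $\mathcal E$ lies between $\xi/(17\kappa)$ and $30\,\xi/\kappa$. At no friction is it shorter than $(17\kappa)^{-1/2}$.

## 6 Explicit examples

### 6.1 Confined systems: optimality of the estimates

If $\Phi_{ext}-\kappa|x|^2/2$ and $u$ are convex, then $F$ is $\kappa$-convex along geodesics. Equation (18) holds ([19], Lemma 2.4.13), and Results 1 and 2 apply with $\Lambda=0$. This includes polytropes, whose equilibrium has compact support. For $q>1$, it supplies a rate for the convergence studied in [9].

Now take $\Phi_{ext}=\kappa x^2/2$ and $u=0$, and let $f_*$ be the equilibrium. Direct substitution shows that, for any entropy,

$$f=f_*(x-X,\,v-X'),\qquad X''+\xi X'+\kappa X=0,$$

solves Eq. (1), with $\mathcal E=(X'^2+\kappa X^2)/2$.

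If $X(0)=0$, then $\sigma_s$ is stationary and $W=|X|$. As $\xi\to\infty$, we have $\xi\sup_t|X|\to\sqrt{2\mathcal E_0}$. Thus the order $1/\xi$ in Eq. (17) is optimal, and the constant $8$ cannot be lowered below $\sqrt2$.

The slowest decay rate of $\mathcal E$ in this family is $\xi-\operatorname{Re}\sqrt{\xi^2-4\kappa}\le5\kappa\xi/(\xi^2+\kappa)$. For $\Lambda=0$, the rate in Eq. (21) is therefore optimal up to a numerical factor, at every friction.

### 6.2 Periodic domain: relaxation to the homogeneous phase

On $\mathbb T^d$, let $\Phi_{ext}=0$, and let $u$ be of class $C^2$ with $\|\nabla^2u\|\le\Lambda\le2p_0$, where $p_0=p(1/2)$. Write $W=W(\rho,1)$ and $\delta\mathcal U=\mathcal U[\rho]-\mathcal U[1]$.

Since $\Theta$ is nondecreasing, $U''\ge2p_0/\rho$ for $\rho\ge1/2$. For $\rho<1/2$, the function $U(\rho)-U(1)-U'(1)(\rho-1)$ exceeds its value at $1/2$. As $(1-\ln2)/2>1/7$, this function is everywhere at least $\frac27p_0(\rho\ln\rho-\rho+1)$. Talagrand's inequality on the torus, $\int\rho\ln\rho\ge2\pi^2W^2$ [25], then gives $\delta\mathcal U\ge5p_0W^2$.

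Let $I_0$ be the dissipation for $u=0$. Equation (9) gives $\delta\mathcal U\le\sqrt{I_0}\,W$, so $\sqrt{I_0}\ge5p_0W$ and $\delta\mathcal U\le I_0/(5p_0)$. On the other hand, $|\nabla\Phi|\le\Lambda W\le\sqrt{I_0}/2$ and $|\mathcal V[\rho]-\mathcal V[1]|\le\Lambda W^2/2\le\delta\mathcal U/4$. Hence $I\ge I_0/4$ and

$$0\le F[\rho]-F[1]\le I/p_0 .$$

Thus *Eq. (21) holds with $\kappa=p_0/2$ for all data of finite free energy.*

The equation of [10] is the case $u=0$ with the Tsallis entropy. For $q>1$, the equilibrium $f_*$ is bounded with bounded support, and the convexity of $C$ gives $\mathcal E\ge c\iint(f_*-f)_+^{\max(2,q)}$. Therefore

$$\|f-f_*\|_1=2\iint(f_*-f)_+\le c\,\mathcal E^{1/\max(2,q)}.$$

Exponential convergence in $L^1$ thus holds without any of the a priori bounds assumed in [10].

### 6.3 Chemotaxis and attracting fermions

Let $\Delta\Phi-k^2\Phi=\lambda\rho$ on $\mathbb T^d$, with $k,\lambda>0$ and $d=2$ or $3$. This kernel violates (B). However, the remainder $R$ in Eq. (10) is large where the density is large, and Appendix D shows that it absorbs the singular part of the attraction. This gives:

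**Result 4.** *Assume (A), and that $p(\rho)/\rho^\gamma$ has a finite positive limit as $\rho\to\infty$ for some $\gamma\ge7d/(3d+4)$. Let $\sigma_s$ be a weakly continuous distributional solution of Eq. (6) on $[0,s_1]$, with $\sigma\le B$, $\|\nabla^2\Phi[\sigma]\|\le B$ and $sI[\sigma_s]\le B$. Then every weak solution of the GK equation with $\rho_0=\sigma_0$ satisfies*

$$\sup_{0\le s\le s_1}W(\rho_{\xi s},\sigma_s)\le c/\xi, \tag{23}$$

*where $c$ depends only on the model (not on $\xi$), on $B$, on $s_1$ and on an upper bound for $F[f_0]$.*

No pointwise bound is imposed on the kinetic density, and $\sigma$ may vanish. Every entropy with an exclusion principle ($\eta_0<\infty$) has $\gamma=1+2/d$ and is covered in both dimensions. Polytropes are covered for $q\ge5/3$ when $d=2$, and for $q\ge9$ when $d=3$.

### 6.4 The damped Euler equations

The proofs use Eq. (1) only through Eqs. (3) and (4). Consider a weak solution $(\rho,b)$ of the damped Euler equations with the pressure law of Sec. 2.2, for instance $p\propto\rho^\gamma$ with $1\le\gamma<1+2/d$. Suppose that it obeys the energy inequality, with dissipation $\xi\int\rho b^2$, and the moment bounds in the form of Sec. 2.3. Then $f=f_\rho(v-b)$ satisfies Eqs. (3) and (4) with $K=\frac12\int\rho b^2$. *Results 1 to 4 therefore hold for these solutions, vacuum included.*

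## 7 Conclusion

We have shown that the density of a GK solution moves in Wasserstein space like a damped point mass in the potential $F[\rho]$. The property of the entropy behind this is that the kinetic temperature does not decrease with the density. It leads to the optimal error in the strong friction limit and to the equivalence of exponential relaxation for the two equations, for arbitrary data of finite free energy.

Some cases of [4] remain outside our treatment. Assumption (A) excludes bosons and the Tsallis entropies with $q<1$, and the friction coefficient must be constant. For singular kernels we have treated only the strong friction limit. Finally, our statements concern all weak solutions obeying the $H$-theorem, and we have not proved their existence for a general entropy and force.

## Appendix A: Dissipation in velocity space

We recall the transport argument of [26], which allows $C$ to be singular. Fix $(t,x)$ such that $\Pi(f)\in W^{1,1}(\mathbb R^d)$ and $\int|J|^2/f\,dv$ is finite. Let $g$ be a compactly supported velocity distribution with the same mass and finite $e[g]$. Let $Y$ be the optimal map from $f$ to $g$, extended as the gradient of a Lipschitz convex function, and let $A$ be the absolutely continuous part of its derivative.

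By (A), the function $\theta\mapsto Te^\theta C(fe^{-\theta})$ is convex, with slope $-\Pi(f)$ at $0$. Hence

$$T\int[C(g)-C(f)]\ge-\int\Pi\ln\det A\ge\int\Pi\,(d-\operatorname{tr}A)\ge\int\nabla_v\Pi\cdot(Y-v).$$

Adding the kinetic energies, we get

$$e[g]-e[f]\ge\int J\cdot(Y-v)+\frac12\int f|Y-v|^2\ge-\frac12\int\frac{|J|^2}f .$$

We now let $g$ tend to $f_\rho$. To do so, we cut off the tails of $f_\rho$ and spread the missing mass over a fixed bounded set where $f_\rho<\min(1,\eta_0/2)$. Then $e[g]\to U(\rho)$, and integration over $x$ gives $\iint|J|^2/f\ge2K$.

## Appendix B: Second order differential inequalities

Let $\beta\ge0$, let $\varphi$ be locally integrable, and let $y$ be continuous. Denote by $r_1\ne r_2$ the real roots of $r^2+\xi r-\beta$, and by $y_p$ a solution of $y''+\xi y'-\beta y=\varphi$. Write $y=y_p+e^{r_1t}\Psi(z)$ with $z=e^{(r_2-r_1)t}$. Then $y''+\xi y'-\beta y\le\varphi$ holds in distributions iff $\Psi$ is concave. This has two consequences.

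(i) The inequality passes to the infimum of any family, if this infimum is finite, because an infimum of concave functions is concave.

(ii) Let $\varphi$ be upper semicontinuous. Suppose that $y$ is touched from above at every point by a $C^2$ function that satisfies the inequality at that point. Then $y$ satisfies it in distributions. Indeed, replace $\varphi$ by a continuous strict majorant. Then $\Psi$ minus an affine function can have no interior local minimum, so $\Psi$ is concave. We conclude by letting the majorants decrease to $\varphi$.

## Appendix C: Derivation of Eqs. (12) and (13) for weak solutions

Take first $\sigma$ with compact support, so that all the maps $Y$ are uniformly bounded.

*Regularization.* We convolve $f$ and $N=\rho\nabla\Phi$ in time with a smooth compactly supported kernel of width $\delta$. We also convolve them in space with a kernel proportional to $\exp(-\sqrt{1+x^2/\delta^2})$, periodized on the torus. The moments of $f^\delta$ are smooth and satisfy Eq. (3) with force density $N^\delta$, and $\rho^\delta>0$.

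The gradient of the spatial kernel is at most $1/\delta$ times the kernel. By the Cauchy-Schwarz inequality, $|\nabla P^\delta|\le c\,\delta^{-1}\operatorname{tr}S^\delta$. Thus $P^\delta$, $\nabla P^\delta$ and $\rho^\delta a^\delta$ are bounded, locally in time, by a fixed integrable function of $x$. The flow $X_t$ of $b^\delta$ exists for almost every $x$ and transports $\rho^\delta$ ([19], Proposition 8.1.8).

*The smooth inequality.* On the torus, Eq. (11) is now immediate. On $\mathbb R^d$, we write

$$\hat w(t)=\frac12\int x^2\rho^\delta_t-\int X_t\cdot Y\,\rho^\delta_{t_0}+\text{const}.$$

Testing Eq. (3) with cutoffs of $x^2/2$ shows that $\partial_t^2+\xi\partial_t$, applied to the first term, gives $\int\operatorname{tr}S^\delta-\int x\cdot N^\delta$.

For the second term, $X_t''(x)$ is continuous in $t$ for almost every $x$. Its norm in $L^1(\rho_{t_0}^\delta)$ is $\int\rho^\delta_t|a^\delta_t|$, which is also continuous. By Scheffé's lemma, $X''_t$ is continuous in $L^1(\rho^\delta_{t_0})$, so the term is $C^2$. At $t_0$ it contributes

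$$\int Y\cdot(\nabla\cdot P^\delta+N^\delta)\le-\int\operatorname{tr}(AP^\delta)+\int Y\cdot N^\delta .$$

The integration by parts is legitimate because $Y$ is bounded and $P^\delta\in W^{1,1}$. This proves Eq. (11). By Eq. (10), its right side is at most

$$\varphi^\delta=\mathcal U[\sigma]-3\,\mathcal U[\rho^\delta]+2\bar e^{\,\delta}-\int N^\delta\cdot(x-Y)-\int R_0(\rho^\delta).$$

Here $\bar e^{\,\delta}$ is the time convolution of $\int e[f]\,dx$, which bounds $\int e[f^\delta]\,dx$ by Jensen's inequality.

*Passage to the limit.* When densities converge to $\rho$ in $L^1$ and in $W$, their optimal maps toward $\sigma$ converge in $\rho$-measure. This follows from the stability and uniqueness of optimal plans ([27], Theorem 5.20 and Corollary 5.23). Under the same convergence, $\mathcal U$ and $\int R_0$ are lower semicontinuous. Hence $\varphi^\delta$ is upper semicontinuous in $t$, and Appendix B(ii) gives $(w^\delta)''+\xi(w^\delta)'\le\varphi^\delta$.

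Along a sequence $\delta\to0$, we have $\rho^\delta_t\to\rho_t$ locally uniformly in $W$, and in $L^1$ for almost every $t$. Also $(1+|x|)(N^\delta-N)\to0$ in $L^1$, locally in time. The force term therefore converges, and Fatou's lemma gives Eq. (12).

Equation (13) follows for compactly supported $\sigma$. For a general $\sigma$, we cut off the tails as in Appendix A. The approximations converge in $W$ and in free energy, so Eq. (13) passes to the limit.

## Appendix D: The Keller-Segel interaction

Set $\gamma_d=7d/(3d+4)$ and $m=(3\gamma_d-1)/2$. Then $4/3<\gamma_d<m<2$ and $(3-m)/\gamma_d=2/d$. By the Sobolev and Hölder inequalities,

$$|\mathcal V[\rho]|\le c\|\rho\|_{6/5}^2\le c\|\rho\|_{\gamma_d}^{\gamma_d/(3\gamma_d-3)},$$

and the last exponent is smaller than $\gamma_d$. Hence $F$ is bounded below, and $\|\rho_t\|_{\gamma_d}$ is bounded in terms of $F[f_0]$.

*The remainder.* Let $\theta\ge\ln(\rho/B)\ge2$. By Eq. (2) and the monotonicity of $\Theta$,

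$$R\ge2\rho\int_0^{\theta/2}[\Theta(\rho e^z)-\Theta(\rho)]\,dz\ge2\rho\Big[\Theta\Big(\frac{\rho^{3/2}}{e\sqrt B}\Big)-\Theta(\rho)\Big].$$

We can therefore take $R_0=c_1\rho^m\mathbf 1_{\rho>\rho_c}$ in Eq. (12), for some $c_1>0$ and $\rho_c\ge\max(B,1)$. That equation was derived without (B).

*The two-time inequality.* The formula for the derivative of $W^2$ and the displacement convexity of $\mathcal U$ ([27], Theorems 23.9 and 23.14) replace Eq. (7) by

$$\partial_sw\le\mathcal U[\rho]-\mathcal U[\sigma]+\int\rho\,\nabla\Phi[\sigma](Y)\cdot(x-Y).$$

Let $M=\int_{\rho>\rho_c}\rho^m$, which is locally integrable in time by Eq. (12). Adding the two inequalities gives, for $\tau>0$,

$$\partial_sw+\partial_\tau w+\varepsilon^2\partial^2_\tau w\le2K+BW^2+W\Big(\int\rho\,|\nabla\Phi[\rho-\sigma]|^2\Big)^{1/2}-c_1M. \tag{24}$$

*The force.* Split $\rho=\rho^<+\rho^>$ with $\rho^>=\rho\mathbf 1_{\rho>\rho_c}$. Let $\sigma^<$ and $\sigma^>$ be the images of these parts under $Y$. Both are at most $B$, and $\int\sigma^>=\int\rho^>\le\int(\rho^>)^{\gamma_d}\le M$.

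Loeper's inequality [28] bounds the $\dot H^{-1}$ distance between two densities of equal mass, both at most $\rho_c$, by $\sqrt{\rho_c}$ times their Wasserstein distance. Combining it with the Sobolev inequality, we get

$$\int\rho^<|\nabla\Phi[\rho-\sigma]|^2\le cW^2+c\|\rho^>-\sigma^>\|_{\gamma_d}^2\le c\,(W^2+M).$$

The last step uses $\gamma_d<2$ and the bound on $\|\rho\|_{\gamma_d}$. Next, $\nabla\Phi[\rho^<-\sigma]$ is bounded, so $\int\rho^>|\nabla\Phi[\rho^<-\sigma]|^2\le cM$. Finally, the Hardy-Littlewood-Sobolev and Hölder inequalities give

$$\int\rho^>|\nabla\Phi[\rho^>]|^2\le c\|\rho^>\|^3_{3d/(d+2)}\le c\|\rho^>\|_{\gamma_d}^{3-m}M\le cM .$$

By Young's inequality, the right side of Eq. (24) is therefore at most $2K+cw$.

*The error estimate.* The hypothesis $sI[\sigma_s]\le B$ gives $W(\sigma_s,\sigma_{s'})\le2\sqrt B\,|\sqrt s-\sqrt{s'}|$. Hence $\partial_sw\le2B$ for $\tau<0$, and the jump of $\varepsilon^2\partial_\tau w$ at $\tau=0$ is at most $2\varepsilon\sqrt{2B\mathcal E_0s}$. Equations (14) and (15) thus hold with $\Lambda$ replaced by a constant and $\mathcal E_0$ replaced by $\max(\mathcal E_0,4B)$. Sec. 4.2 only involves times $s\le s_*$, so it applies for each $s_*\le s_1$ and gives Eq. (23).
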